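\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\LT}{\mathfrak{t}}
\newcommand{\LC}{\mathfrak{c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Frac}{Frac}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\title{Coordinate ring of the invariant Weil restriction via a Bezoutian}
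\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gannon and Ginzburg which describes, in terms of anti-invariant functions on $X$, the main component of the $W$-fixed Weil restriction $\Res^W X$ of an affine variety $X$ over $\LT^*$. A single determinant shows that the whole coordinate ring of $\Res^W X$, torsion included, is generated by values of the top Demazure operator. The theorem follows by inverting the discriminant. The proof uses neither the nil-Hecke algebra nor descent theory.
\end{abstract}

\maketitle

\section{Main results}

\subsection{}\label{setup}
Throughout, $k$ is an algebraically closed field of characteristic zero, $\LT$ is a $k$-vector space of dimension $n$, and $W$ is the Weyl group of a reduced root system in $\LT^*$. Put $S:=\Sym(\LT)=\cO(\LT^*)$ and $\LC:=\Spec S^W$, and write $\Delta\in S$ for the product of the positive coroots. Algebras are commutative, and an unadorned $\otimes$ is taken over $S^W$. For an $S^W$-algebra $B$, the group $W$ acts on $S\otimes B$ through the first factor.

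Let $X=\Spec A$ be an affine $W$-scheme with an equivariant map to $\LT^*$. Following Knop \cite{Kn}, consider the fixed point scheme $\Res^W X$ of the Weil restriction of $X$ along $\LT^*\to\LC$. It is affine, and its coordinate ring $C:=\cO(\Res^W X)$ is defined by the following property. There is an equivariant $S$-algebra map $u:A\to S\otimes C$ such that
\begin{equation}\label{univ}
\Hom_{S^W\text{-alg}}(C,B)\longrightarrow \Hom^W_{S\text{-alg}}(A,S\otimes B),\qquad f\mapsto (\id\otimes f)\circ u,
\end{equation}
is bijective for every $S^W$-algebra $B$.

Suppose that $A$ is torsion-free over $S$, so that $A\subseteq A[\Delta^{-1}]\subseteq\Frac(S)\otimes_S A$. Let $A^{\sign}$ be the space of anti-invariant elements of $A$.

\begin{Definition}
We write $E(X)$ for the $A$-subalgebra of $A[\Delta^{-1}]$ generated by $\Delta^{-1}A^{\sign}$.
\end{Definition}

Our purpose is to give a simpler proof of the following result, \cite[Theorem 1.1.4]{GG}.

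\begin{Theorem}[Gannon--Ginzburg]\label{main}
Suppose that $X$ is an integral affine $W$-variety and that the equivariant map $X\to\LT^*$ is dominant. Then $\Spec E(X)^W$ is isomorphic, over $\LC$, to an irreducible component $\Res^W_\circ X$ of $\Res^W X$. In addition:
\begin{enumerate}
\item[(i)] $\Res^W X$ is integral if and only if $\cO(\Res^W X)$ is a torsion-free $S^W$-module.
\item[(ii)] If $X$ is smooth over $\LT^*$, then $\Res^W X$ is integral and is smooth over $\LC$.
\end{enumerate}
\end{Theorem}

The proof also yields the two affine blow-up descriptions given in \cite{GG}.

\begin{Corollary}\label{blowup}
Under the same hypotheses,
\[
\cO(\Res^W_\circ X)\cong A^W[\Delta^{-1}A^{\sign}]
\qquad\text{and}\qquad
\cO(\LT^*\times_{\LC}\Res^W_\circ X)\cong A[\Delta^{-1}A^{\sign}].
\]
\end{Corollary}

\subsection{Generators}
We work with just one operator,
\begin{equation}\label{defD}
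D:=\frac{1}{\Delta}\sum_{w\in W}\sign(w)\,w.
\end{equation}
It maps $A[\Delta^{-1}]$ to its subring of invariants, and it is linear over that subring. Note that $D(A)=\Delta^{-1}A^{\sign}$. Since anti-invariant polynomials are divisible by $\Delta$, we also have $D(S)\subseteq S^W$. So, for \emph{any} $S^W$-algebra $B$, there is a map
\[
D:S\otimes B\to B,\qquad s\otimes b\mapsto D(s)b.
\]
It is natural in $B$, and it is given by \eqref{defD} once $\Delta$ is inverted.

The main step of our proof is the following statement, which holds whether or not $\Res^W X$ is integral.

\begin{Proposition}\label{gen}
Let $a_1,\dots,a_r$ generate $A$ as an $S$-algebra, and let $e_1,\dots,e_{|W|}$ be a basis of $S$ over $S^W$. Then the elements $D(u(e_la_j))$ generate $C$ as an $S^W$-algebra.
\end{Proposition}

Given this, we construct a surjection $C\to E(X)^W$ sending $D(u(a))$ to $D(a)$. After $\Delta$ is inverted, $u$ sends these elements back. The kernel is therefore the torsion of $C$, and the theorem follows.

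\subsection{Relation to earlier work}
The only earlier proof of Theorem \ref{main} that we know is the one in \cite{GG}. Ours is simpler in two respects.
\begin{enumerate}
\item In \cite{GG}, the ring $E(X)$ is studied as a module over the nil-Hecke algebra. That requires the structure theory of this algebra, Demazure envelopes of both modules and algebras, and a descent criterion drawn from \cite{Gin} and \cite{Lon}. We replace all of these by the determinant identity of Lemma \ref{bezout}, which is proved in a few lines from classical invariant theory.
\item In \cite{GG}, the component is constructed by a base change argument over the regular locus, and is then identified by showing that two schemes have the same universal property for torsion-free test algebras. We replace both steps by a computation on generators.
\end{enumerate}

The ingredients themselves are not new. The determinant is the \emph{Bezoutian} of the basic invariants, and its use for duality in complete intersections goes back at least to Scheja and Storch \cite{SS}; see also \cite{BMP}. The expansion formula that it gives is a form of Demazure's theorem that $D$ makes $S$ a Frobenius extension of $S^W$ \cite{Dem}. Polynomials with the property in Lemma \ref{bezout} also arise as representatives of the diagonal of a flag bundle; see Graham \cite{Gra}. We use none of these results in the proof.

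The description of the ideal of $\Res^W_\circ X$ as the kernel of $C\to C[\Delta^{-2}]$ is taken from \cite{GG}. Earlier, Bielawski and Foscolo \cite{BF} studied this component as a transverse Hilbert scheme and showed that it is an affine blow-up of $X/W$; Webster \cite{Web} revisits their construction using nil-Hecke algebras. Taking the coefficients of a universal point as coordinates is the usual way to construct a Weil restriction \cite[\S7.6]{BLR}. Finally, our proof of smoothness is the standard averaging argument for fixed point schemes; compare \cite{Edi} and \cite[Lemme 2.4.1]{Ngo}. What we add is the observation that the coefficients of $u$ can all be taken to be values of $D\circ u$, and that Theorem \ref{main} follows directly from this.

\subsection{The universal centralizer}
Let $G$ be a connected reductive group with maximal torus $T$ and Weyl group $W$, and let $J\to\LC$ be its universal centralizer. If no direct factor of $G$ is an odd special orthogonal group, then $J\cong\Res^W(T\times\LT^*)$ by a theorem of Knop \cite[Theorem 7.8]{Kn}; see \cite[\S1.2]{GG}. The projection $T\times\LT^*\to\LT^*$ is smooth. Thus Theorem \ref{main} recovers the description of $\cO(J)$ in \cite{GG}, and Proposition \ref{gen} supplies a finite list of generators.

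\begin{Corollary}\label{centralizer}
For such $G$, let $\lambda_1,\dots,\lambda_r\in\cO(T)$ be characters which generate the character lattice as a monoid. Then $\cO(J)$ is isomorphic to the $S^W$-subalgebra of $\cO(T\times\LT^*)[\Delta^{-1}]$ generated by the $r|W|$ elements $D(e_l\lambda_j)$.
\end{Corollary}

\subsection{Outline}
Section \ref{sec expansion} establishes the expansion formula. Proposition \ref{gen} is proved in Section \ref{ssec gen}, and Theorem \ref{main} and its corollaries in Section \ref{ssec proof}. Section \ref{sec envelope}, which is not needed for any of these, recovers the reformulations in \cite{GG} that involve the Demazure envelope.

\section{The expansion formula}\label{sec expansion}

\subsection{The Bezoutian}\label{ssec bezout}
We use two classical facts about finite reflection groups; see \cite[Ch.~V, \S5, nos.~2--4]{Bou}.
\begin{enumerate}
\item[(a)] The ring $S^W$ is a polynomial ring on homogeneous elements $f_1,\dots,f_n$, and $S$ is a free $S^W$-module of rank $|W|$.
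\item[(b)] One has $S^{\sign}=\Delta S^W$. If $x_1,\dots,x_n$ is a basis of $\LT$, then $\det(\partial f_l/\partial x_j)$ is a nonzero scalar multiple of $\Delta$.
\end{enumerate}
We rescale $f_1$ so that this Jacobian equals $\Delta$.

\begin{Lemma}\label{bezout}
There are finitely many elements $p_i,q_i\in S$ such that, for $w\in W$,
\[
\sum_i p_i\,w(q_i)=\begin{cases}\Delta&\text{if } w=1,\\ 0&\text{if } w\neq 1.\end{cases}
\]
\end{Lemma}

\begin{proof}
Take a second set of variables $y_1,\dots,y_n$, and choose polynomials $b_{lj}$ with
\[
f_l(x)-f_l(y)=\sum_{j=1}^n b_{lj}(x,y)\,(x_j-y_j),\qquad l=1,\dots,n.
\]
Write $\det(b_{lj})=\sum_i p_i(x)q_i(y)$. The sum in the lemma is the value of this determinant at $y_j=w(x_j)$.

Differentiating the displayed identity in $x_j$ and setting $y=x$ gives $b_{lj}(x,x)=\partial f_l/\partial x_j$. This settles the case $w=1$. If $w\ne1$, the substitution $y_j=w(x_j)$ makes the left-hand sides vanish. The resulting matrix over the domain $S$ then kills the nonzero vector $(x_j-w(x_j))_j$, so its determinant is zero.
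\end{proof}

\subsection{Expansion}
For $a\in A[\Delta^{-1}]$, Lemma \ref{bezout} gives
\begin{equation}\label{expA}
\sum_i p_i\,D(q_ia)=\frac1\Delta\sum_{w\in W}\sign(w)\Big(\sum_i p_i\,w(q_i)\Big)w(a)=a.
\end{equation}
Likewise, for any $S^W$-algebra $B$ and any $z\in S\otimes B$,
\begin{equation}\label{expB}
\sum_i p_i\otimes D(q_iz)=z.
\end{equation}
Indeed, for $z=s\otimes b$ the left-hand side is $\big(\sum_i p_iD(q_is)\big)\otimes b$, because $D(q_is)\in S^W$. This equals $s\otimes b$ by \eqref{expA} for $A=S$.

From now on we abbreviate $E:=E(X)=A[D(A)]$.

\begin{Corollary}\label{descent}
The $S^W$-algebra $E^W$ is generated by $D(A)$, and the multiplication map $m:S\otimes E^W\to E$ is an isomorphism satisfying $D\circ m=D$.
\end{Corollary}

\begin{proof}
Let $F\subseteq E^W$ be the $S^W$-subalgebra generated by $D(A)$. By \eqref{expA}, the ring $S\cdot F$ contains $A$, so it equals $E$. Averaging over $W$ gives $E^W=S^W\cdot F=F$, and $m$ is onto. We have $D\circ m=D$ because $D$ is linear over invariants. If $m(z)=0$, then $D(q_iz)=D(q_im(z))=0$ for all $i$, and so $z=0$ by \eqref{expB}.
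\end{proof}

\section{Weil restriction}\label{sec weil}

\subsection{Proof of Proposition \ref{gen}}\label{ssec gen}
Let $C'\subseteq C$ be the $S^W$-subalgebra generated by the $D(u(e_la_j))$. By $S^W$-linearity, it contains $D(u(sa_j))$ for all $s\in S$. Since $S$ is free over $S^W$, we may regard $S\otimes C'$ as an $S$-subalgebra of $S\otimes C$. By \eqref{expB},
\[
u(a_j)=\sum_i p_i\otimes D(u(q_ia_j))\in S\otimes C'.
\]
So $u$ takes values in $S\otimes C'$, and \eqref{univ} provides a corresponding map $C\to C'$. The composite $C\to C'\subseteq C$ corresponds to $u$ itself, hence is the identity. Therefore $C'=C$. \qed

\subsection{Proof of Theorem \ref{main}}\label{ssec proof}
Now $A$ is a finitely generated domain containing $S$.

\subsubsection*{The component}
By \eqref{univ} and Corollary \ref{descent}, the inclusion $A\subseteq E\cong S\otimes E^W$ has the form $(\id\otimes\varphi)\circ u$ for a unique $S^W$-algebra map $\varphi:C\to E^W$. Applying $D$, we find
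\begin{equation}\label{phi}
\varphi\big(D(u(a))\big)=D(a),\qquad a\in A.
\end{equation}
So $\varphi$ is surjective, again by Corollary \ref{descent}. Put $P:=\Ker\varphi$. As $E^W$ is a domain containing $S^W$, the ideal $P$ is prime and does not contain $\Delta^2$.

Extend $u$ to $\tilde u:A[\Delta^{-1}]\to(S\otimes C)[\Delta^{-1}]$. This map is equivariant and $S$-linear, so it commutes with \eqref{defD}; that is, $\tilde u(D(a))=1\otimes D(u(a))$ for $a\in A$. By \eqref{phi}, the equality
\[
\tilde u(\varphi(c))=1\otimes c
\]
therefore holds for $c=D(u(a))$. Both sides are $S^W$-algebra maps in $c$, so by Proposition \ref{gen} it holds for all $c\in C$. The map $C\to S\otimes C$ is injective, being split by averaging. We conclude that
\begin{equation}\label{torsion}
\text{every element of $P$ is killed by a power of $\Delta^2$.}
\end{equation}

A prime ideal contained in $P$ does not contain $\Delta^2$, so by \eqref{torsion} it contains $P$. Thus $P$ is a minimal prime, and
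\[
\Res^W_\circ X:=\Spec(C/P)\cong\Spec E^W
\]
is an irreducible component of $\Res^W X$.

\subsubsection*{Part \textup{(i)}}
If $C$ is torsion-free over $S^W$, then $P=0$ by \eqref{torsion}. If $C$ is a domain, then its minimal prime $P$ is zero. Conversely, if $P=0$, then $C\cong E^W$ is both torsion-free and a domain.

\subsubsection*{Part \textup{(ii)}}
By Proposition \ref{gen}, $C$ is finitely generated over the noetherian ring $S^W$, so we may check smoothness by the infinitesimal lifting criterion. Let $B$ be an $S^W$-algebra and $I\subseteq B$ an ideal with $I^2=0$. By \eqref{univ}, we must lift a given equivariant $S$-algebra map $h:A\to S\otimes(B/I)$ to an equivariant $S$-algebra map $A\to S\otimes B$.

Since $A$ is smooth over $S$, there is an $S$-algebra map $g$ lifting $h$. The lifts of $h$ are exactly the maps $g+\theta$, with $\theta:A\to S\otimes I$ an $S$-linear derivation, so they form an affine subspace of $\Hom_k(A,S\otimes B)$. Each $wgw^{-1}$ is a lift, because $h$ is equivariant. Hence $|W|^{-1}\sum_w wgw^{-1}$ is a lift, and it is equivariant.

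Thus $C$ is smooth over $S^W$. In particular it is flat, hence torsion-free, hence a domain by (i). This completes the proof of the theorem. \qed

\medskip

Corollary \ref{blowup} follows from Corollary \ref{descent}, since $S^W\subseteq A^W\subseteq E^W$. For Corollary \ref{centralizer}, take $X=T\times\LT^*$. Then $\varphi$ is an isomorphism by (ii), and by \eqref{phi} it sends the generators of Proposition \ref{gen} to the $D(e_l\lambda_j)$.

\begin{Remark}
The facts (a) and (b) of Section \ref{ssec bezout} hold for every finite group generated by pseudo-reflections, if $\Delta$ is taken to be the Jacobian and $\sign$ is replaced by the character $\chi$ with $w(\Delta)=\chi(w)\Delta$; see \cite[loc.\ cit.]{Bou}. So Theorem \ref{main} holds for these groups too. In the proof, one uses $D=\Delta^{-1}\sum_w\chi(w)^{-1}w$, and $\Delta^{|W|}$ in place of $\Delta^2$.
\end{Remark}

\section{Demazure envelopes}\label{sec envelope}

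\subsection{}
For a simple root $\alpha$, put $D_\alpha:=\check\alpha^{-1}(1-s_\alpha)$. Gannon and Ginzburg define the \emph{Demazure envelope} of $A$ as the closure of $A$ in $\Frac(S)\otimes_S A$ under the ring operations and all the $D_\alpha$. To compare it with $E$, we need Demazure's formula \cite[Proposition 3(b)]{Dem}: if $s_{\alpha_1}\cdots s_{\alpha_N}$ is a reduced expression for the longest element of $W$, then $D=D_{\alpha_1}\cdots D_{\alpha_N}$ in the skew group ring $\Frac(S)\rtimes W$. The following is \cite[Proposition 1.3.4]{GG}; here $A$ need only be torsion-free over $S$.

\begin{Proposition}
\textup{(i)} The Demazure envelope of $A$ is $E$.

\textup{(ii)} If $B$ is a torsion-free $S^W$-algebra, then every equivariant $S$-algebra map $h:A\to S\otimes B$ extends uniquely to an equivariant $S$-algebra map $E\to S\otimes B$.
\end{Proposition}

\begin{proof}
(i) The envelope contains $D(A)$ by Demazure's formula, so it contains $E$. Conversely, $E=S\cdot E^W$ is stable under $D_\alpha$, since $D_\alpha$ preserves $S$ and is linear over invariants.

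(ii) Since $S$ is free over $S^W$, the element $\Delta^2$ is not a zero divisor in $S\otimes B$. So the only possible extension is the restriction to $E$ of the localized map $A[\Delta^{-1}]\to(S\otimes B)[\Delta^{-1}]$. That map sends $D(a)$ to $1\otimes D(h(a))$, so it does carry $E$ into $S\otimes B$.
\end{proof}

\subsection{}
Finally, we recover the list of equivalent conditions in \cite[Theorem 3.2.6]{GG}.

\begin{Corollary}
For $X$ as in Theorem \ref{main}, the following conditions are equivalent.
\begin{enumerate}
\item[(A)] The map $\varphi:C\to E^W$ is an isomorphism.
\item[(A$'$)] The map $\id\otimes\varphi:S\otimes C\to S\otimes E^W\cong E$ is an isomorphism.
\item[(B)] $C$ is a domain of dimension $\dim A$ into which $S^W$ injects.
\item[(B$'$)] $S\otimes C$ is a domain of dimension $\dim A$ into which $S$ injects.
\item[(C)] $C$ is torsion-free over $S^W$.
\item[(C$'$)] $S\otimes C$ is torsion-free over $S$.
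\item[(D)] For every $S^W$-algebra $B$, every equivariant $S$-algebra map $A\to S\otimes B$ extends to an equivariant $S$-algebra map $E\to S\otimes B$.
\end{enumerate}
\end{Corollary}

\begin{proof}
We saw in Section \ref{ssec proof} that (A) is equivalent to (C). It is equivalent to (A$'$) because $S$ is free over $S^W$. The domain $E$ is finitely generated, has the same fraction field as $A$, and is finite over $E^W$. So (A) implies (B) and (B$'$). The implications (B)$\Rightarrow$(C) and (B$'$)$\Rightarrow$(C$'$)$\Rightarrow$(C) are clear.

Under (A$'$), the inclusion $A\subseteq E$ is identified with $u$, so (D) follows from \eqref{univ}. Conversely, assume (D), and extend $u$ to a map $S\otimes E^W\cong E\to S\otimes C$. Since $(S\otimes C)^W=C$, the extension is $\id\otimes\sigma$ for an $S^W$-algebra map $\sigma:E^W\to C$. Then $(\id\otimes\sigma\varphi)\circ u=u$, so $\sigma\varphi=\id$ by \eqref{univ}. Thus the surjection $\varphi$ is injective, which is (A).
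\end{proof}

\end{document}
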